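\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\hA}{\widehat A}
\newcommand{\he}{\widehat\eta}

\title[Global stability in cotangent bundles]
{Generalized Lagrangian mean curvature flows: global stability in cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smoczyk, Tsui and Wang proved that the zero section of the cotangent bundle of a round sphere is stable under the generalized Lagrangian mean curvature flow, for potentials that are small in $C^2$. Jin and Liu extended this to special Lagrangian graphs over any closed Riemannian manifold. We remove the smallness assumption at the level of weak solutions: from every continuous potential, the viscosity solution becomes smooth after a time proportional to the initial oscillation and converges exponentially. We also show that the flow is smooth for all time if the potential is small in $C^0$, with controlled gradient, and the characteristic angles of the graph differ by at most a fixed number less than $\pi/2$. No bound on the Hessian is needed, and $\pi/2$ is optimal on every manifold of dimension at least two. On round spheres we obtain explicit conditions that do not depend on the dimension.
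\end{abstract}

\maketitle

\section{Introduction}

The cotangent bundle of a Riemannian manifold $(\Sigma,\sigma)$ carries an almost K\"ahler structure and a metric, complex connection with torsion. Smoczyk and Wang \cite{sw2} associated a generalized mean curvature flow to such a connection, and Smoczyk, Tsui and Wang \cite{stw} studied it for Lagrangians in $T^*\Sigma$. Throughout this article $\Sigma$ is closed and connected, of dimension $n\ge2$.

The graph of a closed one-form $\eta$ is Lagrangian. If $\lambda_1\ge\dots\ge\lambda_n$ are the eigenvalues of $\nabla\eta$, its characteristic angles are $\theta_i=\arctan\lambda_i$ and its Lagrangian angle is $\theta(\nabla\eta)=\sum_i\theta_i$. We fix a smooth closed one-form $\he$ whose graph is special Lagrangian, meaning that $\theta(\hA)$ is constant for $\hA=\nabla\he$. The main example is the zero section $\he=0$. For the graphs of $\eta=\he+du$ the flow is the special Lagrangian evolution equation
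\begin{equation}\label{eq}
\frac{\partial u}{\partial t}=\theta(\hA+\nabla^2u)-\theta(\hA),\qquad u(\cdot,0)=u_0 .
\end{equation}

Theorem 3 of \cite{stw} treats $\he=0$ on a round sphere. It gives long time existence and convergence if $\prod_i(1+\lambda_i^2)\le1+\epsilon$ initially, for a small $\epsilon$ depending on $n$ and the curvature. The authors remark that positive sectional curvature suffices. The strongest result for curved bases known to us is that of Jin and Liu \cite{jl}. They allow any $(\Sigma,\sigma)$ and any $\he$, and prove exponential convergence if $|\nabla^2u_0|$ is sufficiently small in terms of $\sigma$ and $\he$. Lee and Tsai \cite{lt} proved an analogous theorem in K\"ahler--Einstein manifolds. All these results are local in the $C^2$ topology of potentials. We show that the stability is global.

\begin{thm}\label{t1}
There are constants $C_1,\gamma>0$, depending only on $(\Sigma,\sigma,\he)$, with the following property. For every $u_0\in C^0(\Sigma)$, equation \eqref{eq} has a unique continuous viscosity solution $u$ on $\Sigma\times[0,\infty)$. It agrees with the smooth solution as long as one exists. It is smooth for $t>C_1\osc u_0$, and there is a constant $u_\infty$ such that, for every $k$,
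\[\|u(\cdot,t)-u_\infty\|_{C^k}=O(e^{-\gamma t})\quad\text{as }t\to\infty .\]
\end{thm}

In particular, a smooth graphical flow that survives beyond the time $C_1\osc u_0$ exists forever and converges. On a surface every harmonic one-form has $\theta=0$, so the weak flow takes every closed one-form to its harmonic representative.

The main step is a Lipschitz estimate after a waiting time (Proposition \ref{lip}). The difficulty is that \eqref{eq} is neither concave nor uniformly parabolic; at subcritical phases even the stationary equation has no interior gradient estimate \cite{flw}. We use the two-point method of Ishii--Lions \cite{il} and Andrews--Clutterbuck \cite{ac}. Li and Wei \cite{liwei} recently used a two-point argument for the stationary equation in $\R^3$ under a small height assumption. Once the oscillation is small, smoothness comes from Y.~Wang's parabolic version \cite{yw} of Savin's theorem \cite{savin}.

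We next ask when the flow is smooth from the start. Define the \emph{spread} of $\eta$ by
\[\phi(\eta)=\max_\Sigma\,(\theta_1-\theta_n)\in[0,\pi).\]
The inequality $\phi<\pi/2$ says that $1+\lambda_i\lambda_j>0$ for all $i,j$. This is the almost isoclinic condition of Lee and Wang \cite{lw1}. It holds if all $|\lambda_i|<1$, but it implies no bound on the $\lambda_i$.

\begin{thm}\label{t2}
Let $u_0$ be smooth and $\eta_0=\he+du_0$. The solution of \eqref{eq} is smooth for all $t\ge0$, and the graphs converge exponentially in $C^\infty$ to the graph of $\he$, in each of the following cases.
\begin{itemize}
\item[(a)] $\phi(\eta_0)<\pi/2$ and
\[\sin\phi(\eta_0)+C_2\big(1+\max|\eta_0|^2\big)\osc u_0<1 .\]
\item[(b)] For some $\rho\in(0,1)$ we have $\osc u_0\le\epsilon_\rho$ and
\[-\rho\,(I+\hA^2)^{1/2}\le\nabla^2u_0\le\rho\,(I+\hA^2)^{1/2}.\]
\end{itemize}
Here $C_2$ depends only on $(\Sigma,\sigma,\he)$, and $\epsilon_\rho>0$ only on these data and $\rho$.
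\end{thm}

A small Hessian implies a small oscillation, so part (b) contains the theorem of Jin and Liu. For the zero section, part (a) shows that for each $\phi_0<\pi/2$ the flow converges from all exact graphs of spread at most $\phi_0$ in a fixed tubular neighborhood, however steep they are.

Over flat bases, long time existence is known without any smallness for convex potentials \cite{sw1}, for Hessians bounded by one or slightly more \cite{cch,ccy}, for two-convex potentials \cite{ttw}, and for several classes of asymptotically conical almost isoclinic Lagrangians \cite{lw2}. The preserved conditions there correspond to convex regions of the Lagrangian Grassmannian \cite{wang}. We use the same convexity. Over a curved base the torsion produces additional third order terms, which have to be absorbed. On the sphere this can be done with explicit constants.

\begin{thm}\label{t3}
Let $\Sigma$ be the round $n$-sphere of curvature $\kappa$, let $\he=0$, and let $u_0$ be smooth. Assume one of the following at $t=0$.
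\begin{itemize}
\item[(a)] $\phi(du_0)<\pi/2$ and $\sin\phi(du_0)+\kappa\max|du_0|^2\le1$.
\item[(b)] $\max_{\Sigma,i}\lambda_i^2+\frac\kappa2\max|du_0|^2<1$.
\item[(c)] $|\lambda_i|\le2/3$ everywhere, for all $i$.
\end{itemize}
Then the flow is smooth and graphical for all time, and it converges exponentially in $C^\infty$ to the zero section.
\end{thm}

By (c), Theorem 3 of \cite{stw} holds with $\epsilon=4/9$ for every dimension and radius. Condition (c) even allows $\prod_i(1+\lambda_i^2)$ to be as large as $(13/9)^n$.

The last theorem shows that weak solutions are needed in Theorem \ref{t1} and that the angle $\pi/2$ is optimal.

\begin{thm}\label{t4}
Let $(\Sigma,\sigma)$ be arbitrary and $\he=0$. For every $\delta>0$ there is a smooth $u_0$ with $|du_0|\le\delta$ and $\nabla^2u_0\ge-\delta\sigma$, and hence $\phi(du_0)<\pi/2+\delta$, such that \eqref{eq} has no smooth solution on $\Sigma\times[0,\delta]$.
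\end{thm}

In these examples the Lagrangian acquires a vertical tangent while it is still smooth. This differs from the curvature singularities of Neves \cite{neves}. After such a time we do not claim that the viscosity solution describes the parametric flow. We also leave open the borderline case $\phi=\pi/2$, and we do not claim that the constants in Theorem \ref{t3} are optimal.

In \S2 we collect formulas and the results that we quote. In \S3 we study viscosity solutions and prove Theorem \ref{t1}. In \S4 we derive the evolution of the characteristic angles and a continuation criterion. Theorems \ref{t2}, \ref{t3} and \ref{t4} are proved in \S5, \S6 and \S7.

\section{Review of the graphical flow in cotangent bundles}

\subsection{The special Lagrangian evolution equation}
We write $\nabla$ for the Levi-Civita connection of $\sigma$ and $D$ for coordinate derivatives. Symmetric forms are identified with symmetric endomorphisms, $X[\xi]$ means $X(\xi,\xi)$, and $\|X\|$ is the operator norm. Unless stated otherwise, $C$ denotes a constant depending only on $(\Sigma,\sigma,\he)$.

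By \cite[Proposition 5.2]{stw}, the graphs of closed one-forms $\eta(t)$ move by the generalized mean curvature flow, up to tangential diffeomorphisms, exactly when
\begin{equation}\label{eta}
\partial_t\eta=d\,\theta(\nabla\eta).
\end{equation}
This equation is invariant under $\eta\mapsto-\eta$. Put $A=\nabla\eta$, and denote its covariant derivatives by $A_{ijk}$ and $A_{ijkl}$. The differential of $\theta$ at $A$ is $X\mapsto\tr(G^{-1}X)$, where $G=I+A^2$. Put
\[L=\partial_t-(G^{-1})^{pq}\nabla_p\nabla_q .\]
At a given point we use an orthonormal frame that diagonalizes $A$, and we write $c_i=\cos\theta_i$ and $s_i=\sin\theta_i$.

Let $R$ be the curvature tensor of $\sigma$ and $\kappa_{ip}$ the sectional curvatures. The following identities are in \cite[\S6]{stw}. They are local, so they hold for closed forms.
\begin{align}
E_{ijk}&:=A_{ijk}-A_{ikj}=\eta_lR^l{}_{ijk},\label{E}\\
\Xi_{ip}&:=A_{ppii}-A_{iipp}
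=-2\kappa_{ip}(\lambda_i-\lambda_p)+\eta_l\big(R^l{}_{ppi;i}+R^l{}_{ipi;p}\big),\label{Xi}\\
\partial_tA_{ij}&=\sum_pc_p^2A_{ppij}-2\sum_{p,q}c_p^2c_q^2\lambda_qA_{qpi}A_{qpj},\label{At}\\
L|\eta|^2&=-2\sum_ps_p^2+2\sum_{p,i}c_p^2E_{ppi}\eta_i .\label{grad}
\end{align}
In \eqref{Xi} only $l$ is summed, and $\Xi_{ii}=0$. More generally $A_{pqij}-A_{ijpq}=O(|A|+|\eta|)$. By \eqref{grad} and the maximum principle,
\begin{equation}\label{P}
P(t):=\max_\Sigma|\eta(\cdot,t)|\le e^{Ct}P(0).
\end{equation}

\subsection{Quoted results}
Besides Schauder theory and the Krylov--Safonov estimate, we use three results. We refer to \cite{cil} for viscosity solutions.

\smallskip\noindent
\textbf{(R1)} \cite[Theorem 8.3]{cil}. Let $u$ be a subsolution and $v$ a supersolution of parabolic equations with bounded continuous right hand sides on open subsets of $\R^n\times\R$. Suppose that $u(\xi,t)-v(\zeta,t)-\varphi(\xi,\zeta)-m(t)$ has a local maximum, where $\varphi$ and $m$ are smooth, and let $Q=D^2\varphi$ at that point. For each $\nu>0$ there are elements $(a,D_\xi\varphi,X)$ and $(b,-D_\zeta\varphi,Y)$ of the closed parabolic superjet of $u$ and subjet of $v$ with $a-b=m'(t)$ and
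\[-(\nu^{-1}+\|Q\|)I\le\diag(X,-Y)\le Q+\nu Q^2 .\]

\smallskip\noindent
\textbf{(R2)} \cite[Theorem 1.1]{yw}. Let $\mathcal F(M,p,z)$ be smooth and nondecreasing in $M$, with $\mathcal F(0,0,z)=0$. Suppose that it is uniformly elliptic and bounded in $C^2$ on $\{\|M\|\le2,\ |p|\le1,\ |z|\le1\}$. Then there are $\mu,C'>0$, depending only on $n$ and these bounds, such that every viscosity solution of $v_s=\mathcal F(D^2v,Dv,z)$ on $B_1\times(-1,0]$ with $|v|\le\mu$ has parabolic $C^{2,1/2}$ norm at most $C'$ on $B_{1/2}\times(-\frac14,0]$.

\smallskip\noindent
\textbf{(R3)} \cite{tw}. An entire special Lagrangian graph in $\C^n$ whose potential has bounded Hessian and satisfies $\lambda_i\lambda_j\ge-1$ for all $i,j$ is an affine plane.

\section{Viscosity solutions of the special Lagrangian evolution equation}

Write \eqref{eq} as $u_t=F(x,\nabla^2u)$, where $F(x,X)=\theta(\hA(x)+X)-\theta(\hA(x))$. Then $F(x,0)=0$, $|F|<n\pi$, and
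\begin{equation}\label{F1}
0\le F(x,X+W)-F(x,X)\le\tr W\quad\text{for }W\ge0 .
\end{equation}
Given $x\ne y$ at distance $d$, choose a minimizing geodesic from $y$ to $x$ and a parallel orthonormal frame along it, with $e_1$ its unit tangent. This identifies both tangent spaces with $\R^n$. The map $M\mapsto(I+M^2)^{-1}$ is bounded and globally Lipschitz on symmetric matrices. Differentiating $F$ along the geodesic therefore gives
\begin{equation}\label{F2}
|F(x,X)-F(y,X)|\le Cd\min\{1,\|X\|\}.
\end{equation}

\subsection{Two-point inequalities}
The first lemma replaces uniform ellipticity. Its conclusion does not depend on the size of $X$ and $Y$.

\begin{lem}\label{gap}
Let $B,X,Y$ be symmetric matrices and $k>0$. Suppose that $X[\xi]-Y[\zeta]\le-k|\xi-\zeta|^2$ whenever $\xi-\zeta\in\R e_1$. Then
\[\theta(B+Y)-\theta(B+X)\ge\arctan\frac{k}{1+\|B\|^2}.\]
\end{lem}

\begin{proof}
Taking $\xi=e_1$ and $\zeta=0$ gives $X_{11}\le-k$. Put $v=Xe_1/X_{11}$ and $S=X-X_{11}\,v\otimes v$. Then $v_1=1$, $Se_1=0$ and $X\le S-k\,v\otimes v$. Given $\zeta$, take $\xi=\zeta-(v\cdot\zeta)e_1$. Then $v\cdot\xi=0$, so $X[\xi]=S[\xi]=S[\zeta]$. The hypothesis now gives $Y\ge S+k\,v\otimes v$.

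Let $M=B+S$ and $g(s)=\theta(M+s\,v\otimes v)-\theta(M)$. By monotonicity of $\theta$ it suffices to bound $g(k)-g(-k)$ from below. We have
\[\frac{\det\big(I+\ii(M+s\,v\otimes v)\big)}{\det(I+\ii M)}=1+s\beta+\ii s\alpha,\]
where $\alpha=(I+M^2)^{-1}[v]>0$ and $\beta=\big(M(I+M^2)^{-1}\big)[v]$. The increasing function $g$ is the continuous argument of this number with $g(0)=0$. If $\beta\le0$, then $g(k)\ge\arctan(k\alpha)$. If $\beta\ge0$, then $g(-k)\le-\arctan(k\alpha)$. Finally $Me_1=Be_1$, so the Cauchy--Schwarz inequality gives $1=(v\cdot e_1)^2\le\alpha(1+|Be_1|^2)$.
\end{proof}

\begin{lem}\label{two}
Let $u$ be a viscosity subsolution and $v$ a viscosity supersolution of $u_t=F(x,\nabla^2u)$. Suppose that
\[u(x,t)-v(y,t)-\psi(d(x,y))-m(t)\]
has a local maximum at a point with $t>0$ and $d=d(x,y)>0$, where $\psi,m$ are smooth and $\psi'(d)>0$. Put
\[Z=\diag\big(\psi''(d),\psi'(d)/d,\dots,\psi'(d)/d\big),\qquad Z^*=Z+\tfrac12(Z^2)^{1/2}.\]
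Then there are symmetric matrices $X,Y$ with $\|X\|\le6\|Z\|$ and
\begin{gather}
X[\xi]-Y[\zeta]\le Z^*[\xi-\zeta]\quad\text{for all }\xi,\zeta,\label{XY}\\
m'(t)\le F(x,X)-F(y,Y)+Cd\,\psi'(d).\label{mprime}
\end{gather}
\end{lem}

\begin{proof}
Let $c:[0,d]\to\Sigma$ be the chosen geodesic. Let $\ell(\xi,\zeta)$ be the length of the curve $s\mapsto\exp_{c(s)}\big((1-\frac sd)\zeta+\frac sd\xi\big)$. Near $(0,0)$ the function $\ell$ is smooth, even if $x$ is a cut point of $y$, and $\ell\ge d(\exp_x\xi,\exp_y\zeta)$. By the variation formulas, at $(0,0)$ it has value $d$, differential $\xi_1-\zeta_1$, and Hessian at most
\[\frac1d\sum_{j\ge2}(\xi_j-\zeta_j)^2+Cd\,(|\xi|^2+|\zeta|^2).\]
Put $e=Cd\,\psi'(d)$ with a larger $C$. Then, near $(0,0)$,
\[\psi(\ell)\le\varphi+\tfrac e2(|\xi|^2+|\zeta|^2),\qquad
\varphi=\psi(d)+\psi'(d)(\xi_1-\zeta_1)+\tfrac12Z[\xi-\zeta].\]
Apply (R1) to $u(\exp_x\xi,t)-\frac e2|\xi|^2$ and $v(\exp_y\zeta,t)+\frac e2|\zeta|^2$, with $\nu=1/(4\|Z\|)$. Here $\|Q\|=2\|Z\|$, and $Q+\nu Q^2$ is the form $(Z+2\nu Z^2)[\xi-\zeta]\le Z^*[\xi-\zeta]$. This gives \eqref{XY} and the bound on $X$. The Christoffel symbols vanish at the centers of the two normal charts, so $a\le F(x,X+eI)$ and $b\ge F(y,Y-eI)$. Now \eqref{mprime} follows from \eqref{F1}.
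\end{proof}

\subsection{Comparison and the Lipschitz estimate}
The next proposition follows the usual argument on manifolds; compare \cite{afs}.

\begin{pro}\label{comp}
Let $u$ be a bounded upper semicontinuous subsolution and $v$ a bounded lower semicontinuous supersolution on $\Sigma\times[0,T)$. If $u\le v$ at $t=0$, then $u\le v$. For each $u_0\in C^0(\Sigma)$, equation \eqref{eq} has a unique continuous viscosity solution on $\Sigma\times[0,\infty)$. Its spatial maximum is nonincreasing and its spatial minimum is nondecreasing.
\end{pro}

\begin{proof}
Suppose that $u>v$ somewhere. For a small fixed $\nu>0$, the function
\[u(x,t)-v(y,t)-\frac j2d(x,y)^2-\frac\nu{T-t}\]
has a positive maximum for every $j$. At the maximum points $jd^2\to0$ as $j\to\infty$, and $t>0$ for large $j$; see \cite[Lemma 3.1]{cil}. If $d>0$, Lemma \ref{two} gives $X\le Y$ with
\[\nu/T^2\le F(x,X)-F(y,Y)+Cjd^2.\]
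If $d=0$, (R1) gives the same directly, since the Hessian of $d^2/2$ on the diagonal is $|\xi-\zeta|^2$. By \eqref{F1} and \eqref{F2} the right hand side is at most $C(d+jd^2)$, which tends to zero. This contradiction proves comparison.

Since $|F|<n\pi$, the continuous functions $u_0-n\pi t$ and $u_0+n\pi t$ are a subsolution and a supersolution. Perron's method \cite[\S4]{cil} gives existence. The last assertion follows by comparison with constants.
\end{proof}

\begin{pro}\label{lip}
There is a constant $C_0=C_0(\Sigma,\sigma,\he)$ such that the viscosity solution satisfies
\[|u(x,t)-u(y,t)|\le\frac{C_0\osc u_0}{t}\,d(x,y)\]
for all $t>0$ with $t\ge C_0\osc u_0$.
\end{pro}

\begin{proof}
We may assume $\omega:=\osc u_0>0$. Let $d_0$ be the diameter of $\Sigma$, let $b=\max\|\hA\|$, and let $c_0=\frac18(1+(b+1)^2)^{-1}$. Let $N\ge1$ be a large constant, to be chosen in terms of $(\Sigma,\sigma,\he)$. For $0<\varepsilon\le1/N$ and $\nu>0$ put $T_0=e^{Nd_0}\omega/\varepsilon$ and
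\[\psi(s)=\frac\varepsilon N(1-e^{-Ns}),\qquad m(t)=\omega-\varepsilon e^{-Nd_0}t+\frac\nu{T_0-t}.\]
We claim that $u(x,t)-u(y,t)\le\psi(d(x,y))+m(t)$ for $0\le t<T_0$.

If not, the difference has a positive maximum. Since $m(0)>\omega$ and $m>0$, we have $t>0$ and $d>0$ there. Put $p=\psi'(d)$ and $k=Np/2\le1/2$, and note that $m'(t)>-p$. Lemma \ref{two} applies, with
\[Z^*=\diag\Big(-k,\frac{3p}{2d},\dots,\frac{3p}{2d}\Big),\qquad\|X\|\le6p\Big(N+\frac1d\Big).\]
We show that for large $N$
\begin{equation}\label{gain}
F(x,X)-F(y,Y)\le-c_0Np .
\end{equation}

Suppose first that $Nd\ge4n/c_0$. By \eqref{XY}, $X\le Z^*$ and $Y\ge-Z^*$. The formula for the differential of $\theta$ gives
\[\pm F(\cdot,\pm k\,e_1\otimes e_1)\ge\frac{k}{1+(b+1)^2}\ge c_0Np.\]
By \eqref{F1}, the left hand side of \eqref{gain} is at most $-2c_0Np+4np/d\le-c_0Np$.

Suppose next that $Nd<4n/c_0$. By \eqref{XY} and Lemma \ref{gap},
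\[F(y,Y)-F(y,X)\ge\arctan\frac k{1+b^2}\ge2c_0Np .\]
By \eqref{F2},
\[|F(x,X)-F(y,X)|\le Cp(Nd+1)\le Cp(4n/c_0+1).\]
For large $N$ this is at most $c_0Np$, and \eqref{gain} follows.

Now \eqref{mprime} gives $-p<-c_0Np+Cd_0p$, which is false for large $N$. This proves the claim. Letting $\nu\to0$ and then $t\to T_0$, we find that $u(\cdot,T_0)$ is $\varepsilon$-Lipschitz. As $\varepsilon$ ranges over $(0,1/N]$, we obtain the proposition with $C_0=Ne^{Nd_0}$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
Existence, uniqueness and agreement with smooth solutions follow from Proposition \ref{comp}. Put $\omega(t)=\osc u(\cdot,t)$. We may assume $\omega(0)>0$.

Fix $r_0>0$ smaller than the injectivity radius. For $r\le r_0$, use normal coordinates at any point and set
\[v(z,s)=r^{-2}\big(u(rz,t+r^2s)-u(0,t)\big).\]
This function solves $v_s=\mathcal F_r(D^2v,Dv,z)$, where
\[\mathcal F_r(M,p,z)=F\big(rz,\,M_{ij}-r\Gamma^k_{ij}(rz)p_k\big)\]
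and $\Gamma^k_{ij}$ are the Christoffel symbols. These operators satisfy the hypotheses of (R2), uniformly in $r$ and in the center. Hence there is $\mu>0$ with the following property.

\smallskip
\noindent$(*)$ \emph{If $r\le r_0$ and $\omega(t_0)\le\mu r^2$, then $u$ is smooth for $t>t_0+r^2$, and each of its derivatives is bounded uniformly in such $t$.}
\smallskip

Indeed, for $t\ge t_0$ all values of $u$ lie in one interval of length $\omega(t_0)$, so $|v|\le\mu$. Then (R2) gives a $C^{2,1/2}$ bound, and Schauder theory gives the higher ones.

If $\omega(0)\le\mu r_0^2$, apply $(*)$ with $t_0=0$ and $r^2=\omega(0)/\mu$. Otherwise Proposition \ref{lip} gives $\omega(t_0)\le\mu r_0^2$ at
\[t_0=C_0\max\{1,d_0/(\mu r_0^2)\}\,\omega(0),\]
and we apply $(*)$ with $r=r_0$, noting that $r_0^2<\omega(0)/\mu$. In both cases $u$ is smooth for $t>C_1\omega(0)$.

Once $\omega(t)\le1$, Proposition \ref{lip} started at time $t$ gives $\omega(t+s)\le\omega(t)/2$ for $s=C_0\max\{1,2d_0\}$. The ranges of $u(\cdot,t)$ are nested, so $|u-u_\infty|=O(e^{-\gamma t})$ for a constant $u_\infty$, with $\gamma=(\ln2)/s$. Finally, $u-u_\infty$ solves the linear equation
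\[u_t=\tr(a\nabla^2u),\qquad a=\int_0^1\big(I+(\hA+\tau\nabla^2u)^2\big)^{-1}d\tau .\]
By $(*)$, for large $t$ this equation is uniformly parabolic with uniformly smooth coefficients. The Schauder estimates give the same decay in every $C^k$. \qed

\section{Evolution of the characteristic angles}

In this section $\eta$ is a smooth solution of \eqref{eta} on $\Sigma\times[0,T)$.

\subsection{The extreme angles}
To treat multiple eigenvalues we use test vector fields with optimally chosen first derivatives, as in \cite{andrews}.

\begin{lem}\label{angle}
At a point where $\lambda_i$ is simple, put $k_q=\cot(\theta_i-\theta_q)$ for $q\neq i$. Then
\begin{equation}\label{Ltheta}
L\theta_i=c_i^2\sum_pc_p^2\Big\{\Xi_{ip}+2\sum_qc_q^2\lambda_q(A_{qip}^2-A_{qpi}^2)-2\sum_{q\ne i}c_q^2k_qA_{qip}^2\Big\}.
\end{equation}
If $\lambda_i$ is not simple, fix $\nu>0$ and put $k_q=\nu$ for those $q\ne i$ with $\lambda_q=\lambda_i$. In either case $e_i$ extends to a local time-independent unit vector field $V$ such that, at the point, $f=A[V]$ satisfies $f_{;p}=A_{iip}$ and $L\arctan f$ equals the right hand side of \eqref{Ltheta}.
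\end{lem}

\begin{proof}
Choose $V$ with $\nabla_pV=\sum_{q\ne i}\gamma_qA_{qip}e_q$ at the point. Since $\langle\nabla_p\nabla_pV,V\rangle=-|\nabla_pV|^2$, we get $f_{;p}=A_{iip}$ and
\[f_{;pp}=A_{iipp}+2\sum_{q\ne i}\big(2\gamma_q-(\lambda_i-\lambda_q)\gamma_q^2\big)A_{qip}^2 .\]
Take $\gamma_q=1/(\lambda_i-\lambda_q)$ if $\lambda_q\ne\lambda_i$, and $\gamma_q=\frac12c_q^2(\nu-\lambda_q)$ otherwise. Since $\cot(\theta_i-\theta_q)=(1+\lambda_i\lambda_q)/(\lambda_i-\lambda_q)$, the coefficient in parentheses equals $c_q^2(k_q-\lambda_q)$ in both cases. Now use \eqref{At} and
\[L\arctan f=c_i^2\Big(Lf+2\lambda_ic_i^2\sum_pc_p^2A_{iip}^2\Big)\]
to obtain the right hand side of \eqref{Ltheta}. If $\lambda_i$ is simple, then $V$ agrees to first order in space with the unit eigenvector field. Hence $f$ and $\lambda_i$ have the same spatial two-jet and the same time derivative at the point.
\end{proof}

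The functions $\phi(t)=\phi(\eta(t))$ and $\Lambda(t)=\max_\Sigma\|A\|$ are locally Lipschitz. When $\phi<\pi/2$, define
\begin{align*}
\mathcal B&=\sum_{p\ne1}c_p^2\Big\{\Xi_{1p}-\sum_{q\ne1}\frac{2\lambda_qE_{q1p}^2}{1+\lambda_1\lambda_q}\Big\},\\
\mathcal E^+&=c_1^2\,\mathcal B+c_1^2\sum_{p\ne1}c_p^2\frac{2\lambda_1E_{11p}^2}{1+\lambda_1\lambda_p}.
\end{align*}
Let $\mathcal E^-$ be the quantity $\mathcal E^+$ computed for $-\eta$. By \eqref{E} and \eqref{Xi}, none of these involves derivatives of $A$.

\begin{pro}\label{ode}
The following hold for almost every $t$ with $\phi(t)<\pi/2$.
\begin{itemize}
\item[(i)] $\phi'(t)\le\mathcal E^++\mathcal E^-$ at any point where $\theta_1-\theta_n=\phi(t)$.
\item[(ii)] $\Lambda'(t)\le\mathcal B$ at any point where $\lambda_1=\Lambda(t)$.
\end{itemize}
Consequently, for almost every such $t$,
\begin{equation}\label{rough}
(\sin\phi)'\le C(1+P^2),\qquad\Lambda'\le C\Big(\Lambda+\frac{1+P^2}{\cos\phi}\Big).
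\end{equation}
\end{pro}

\begin{proof}
Apply Lemma \ref{angle} with $i=1$. All $k_q$ are positive. For $p,q\ne1$, substitute $A_{qp1}=A_{q1p}-E_{q1p}$ and complete the square:
\[\lambda_q(A_{q1p}^2-A_{qp1}^2)-k_qA_{q1p}^2\le(\lambda_q^2/k_q-\lambda_q)E_{q1p}^2 .\]
The remaining third order terms in \eqref{Ltheta} have exactly one of $p,q$ equal to $1$. Their sum is
\begin{equation}\label{rest}
2c_1^4\sum_{p\ne1}c_p^2\big\{\lambda_1(A_{11p}^2-A_{1p1}^2)-k_pA_{1p1}^2\big\}.
\end{equation}
Since $A_{11p}=A_{1p1}+E_{11p}$, the expression in braces is at most $(\lambda_1^2/k_p+\lambda_1)E_{11p}^2$. If $\lambda_q<\lambda_1$, then
\[c_q^2\Big(\frac{\lambda_q^2}{k_q}-\lambda_q\Big)=\frac{-\lambda_q}{1+\lambda_1\lambda_q},\qquad
c_1^2\Big(\frac{\lambda_1^2}{k_q}+\lambda_1\Big)=\frac{\lambda_1}{1+\lambda_1\lambda_q}.\]
If $\lambda_q=\lambda_1$, these identities hold up to $O(1/\nu)$. Thus $L\arctan f\le\mathcal E^++O(1/\nu)$.

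Let $\tilde f$ be the corresponding function for $-\eta$, and let $t$ be a time at which $\phi$ and $\Lambda$ are differentiable. Near a point as in (i), the smooth function $g=\arctan f+\arctan\tilde f$ satisfies $g\le\theta_1-\theta_n\le\phi$, with equality at the point. Hence $\phi'=\partial_tg\le Lg$ there. Letting $\nu\to\infty$ proves (i).

At a point as in (ii), $f$ has a spatial maximum. So $A_{11p}=0$ for all $p$. Since $\lambda_1\ge0$, the sum \eqref{rest} is nonpositive. Therefore
\[\Lambda'\le Lf=c_1^{-2}L\arctan f\le\mathcal B+O(1/\nu),\]
which proves (ii).

Finally, for all $i,j$,
\begin{equation}\label{trig}
\frac{|\lambda_i|}{1+\lambda_i\lambda_j}=\frac{|s_i|c_j}{\cos(\theta_i-\theta_j)}\le\frac{|s_i|}{\cos\phi},\qquad c_ic_j|\lambda_i-\lambda_j|\le1 .
\end{equation}
Together with \eqref{E} and \eqref{Xi}, this gives \eqref{rough}. If $\Lambda$ is attained by $-\lambda_n$, we apply (ii) to $-\eta$.
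\end{proof}

\subsection{Angles relative to a rotated distribution}
For Theorem \ref{t2}(b) we use a unitary rotation as in \cite{sw1}, but one that varies from point to point. Put $H=(I+\hA^2)^{1/2}$ and
\[\mathcal U=\{(x,A):-H<A-\hA<H\}.\]
This is a relatively compact open set in the bundle of symmetric two-tensors.

Let $U=\exp(-\frac12\ii\arctan\hA)$. It is a symmetric unitary map of $T_x\Sigma\otimes\C$, and $U^2=(I-\ii\hA)H^{-1}$. For real $\xi$ and $z=U(I+\ii A)\xi$, expanding the product gives
\[|\mathrm{Re}\,z|^2-|\mathrm{Im}\,z|^2=\mathrm{Re}(z^Tz)=\big(H-(A-\hA)H^{-1}(A-\hA)\big)[\xi].\]
This form is positive definite exactly when $(x,A)\in\mathcal U$. So $\mathcal U$ consists of those planes which $U$ maps to graphs with characteristic angles $\beta_i\in(-\pi/4,\pi/4)$. The eigenvalues of the form with respect to $G$ are $\cos2\beta_i$. Hence
\begin{align*}
\Phi(x,A)&=-\sum_i\ln\cos2\beta_i\\
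&=\ln\det G-\ln\det\big(H-(A-\hA)H^{-1}(A-\hA)\big)
\end{align*}
is smooth on $\mathcal U$, and its sublevel sets are compact.

\begin{lem}\label{Phi}
Given $m>0$, there is $C_m=C_m(\Sigma,\sigma,\he)$ such that $L\big(\Phi(x,A)\big)\le C_m$ at all points where $(x,A)\in\mathcal U$, $\Phi\le m$ and $|\eta|\le m$.
\end{lem}

\begin{proof}
By the chain rule, \eqref{At} and the commutation formulas,
\[L\Phi=-\mathcal Q(\nabla A)+O(1+|\nabla A|).\]
Here $\mathcal Q$ is a quadratic form whose coefficients depend smoothly on the values of $A$ and $\hA$ at the point, and on nothing else. The error comes from the curvature of $\sigma$ and the derivatives of $\hA$.

To evaluate $\mathcal Q$ on fully symmetric tensors, take $\sigma$ Euclidean and $\hA$ constant. Then the error vanishes, and every fully symmetric tensor occurs as $\nabla A$ for a local solution. In this case $L$ is the intrinsic heat operator of the mean curvature flow, because both operators have the same principal part and annihilate the base coordinates. We may therefore compute after applying the constant rotation $U$. Let $h$ be the second fundamental form. If the $\beta_i$ are distinct, \eqref{Ltheta} gives
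\[L\beta_i=-2\sum_p\sum_{q\ne i}\cot(\beta_i-\beta_q)h_{iqp}^2,\]
and $|\nabla\beta_i|_G^2=\sum_ph_{iip}^2$. Symmetrizing in $i$ and $q$, we obtain
\[\mathcal Q=4\sum_{i,q,p}\frac{\cos^2(\beta_i-\beta_q)}{\cos2\beta_i\cos2\beta_q}\,h_{iqp}^2\ge4|h|^2\ge\frac{4|\nabla A|^2}{(1+\|A\|^2)^3}.\]
By continuity the inequality also holds when some $\beta_i$ coincide.

On $\Sigma$, the tensor $\nabla A$ differs from its symmetrization by a bounded tensor, by \eqref{E}. Hence $L\Phi\le-c|\nabla A|^2+O(1+|\nabla A|)$ for some $c>0$, and this is bounded above.
\end{proof}

\subsection{A continuation criterion}
The following blow-up argument is modeled on that of Nguyen and Yuan \cite{ny} in the flat case.

\begin{pro}\label{cont}
Let $T<\infty$. Suppose that on $[0,T)$ either $\sup\Lambda<\infty$ and $\sup\phi<\pi/2$, or $(x,A)$ stays in a compact subset of $\mathcal U$. Then the solution extends smoothly beyond $T$.
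\end{pro}

\begin{proof}
In both cases $A$ is bounded, and $\eta$ is bounded by \eqref{P}. Since $\eta$ is closed, in coordinates $z$ equation \eqref{eta} reads
\begin{equation}\label{sys}
\partial_t\eta_k=(G^{-1})^{ij}\partial_i\partial_j\eta_k+b_k ,
\end{equation}
where $G$ and $b_k$ are smooth functions of $(z,\eta,D\eta)$. Suppose that $D^2\eta$ is bounded. Then so is $\partial_t\eta$. Hence $D\eta$ is Lipschitz in space and, by interpolation, $\frac12$-H\"older in time. The Schauder estimates for each component of \eqref{sys} then bound all derivatives, and the solution extends.

It remains to bound $\nabla A$. If it is unbounded, choose $(x_j,t_j)$ with $t_j\to T$ and
\[r_j^{-1}:=|\nabla A|(x_j,t_j)=\max_{\Sigma\times[0,t_j]}|\nabla A|\to\infty .\]
In normal coordinates at $x_j$ consider the components
\[\eta^j(z,s)=r_j^{-1}\big(\eta(r_jz,t_j+r_j^2s)-\eta(0,t_j)\big).\]
They solve \eqref{sys} with rescaled coefficients and with $b_k$ multiplied by $r_j$. Their first and second spatial derivatives are uniformly bounded. By the estimates above, a subsequence converges smoothly on compact subsets of $\R^n\times(-\infty,0]$. The limit $\eta^\infty$ is a Euclidean solution of \eqref{eta} with $D\eta^\infty$ bounded and $|D^2\eta^\infty|(0,0)=1$.

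The Lagrangian angle of $\eta^\infty$ is a bounded ancient solution of the uniformly parabolic equation $L\theta=0$. It is constant, by the Krylov--Safonov H\"older estimate on large cylinders. So the graph of $\eta^\infty(\cdot,0)$ is special Lagrangian. In the first case it satisfies $\lambda_i\lambda_j\ge-1$. In the second case a constant unitary map takes it to a complete special Lagrangian whose tangent planes have slope less than one. The projection of this submanifold to $\R^n$ is a covering, so it is an entire graph with $|\lambda_i|<1$. In both cases (R3) shows that it is a plane. This contradicts $|D^2\eta^\infty|(0,0)=1$.
\end{proof}

\section{Proof of Theorem \ref{t2}}

Let $T>0$ be the maximal time of smooth existence. By Theorem \ref{t1} it suffices to prove that $T>C_1\osc u_0$.

(a) By \eqref{P} and \eqref{rough} there is $C_*=C_*(\Sigma,\sigma,\he)\ge1$ such that
\[(\sin\phi)'\le C_*(1+P(0)^2)\]
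for almost every $t<\min\{T,1\}$ with $\phi(t)<\pi/2$. Put
\[\tau=\frac{1-\sin\phi(0)}{C_*(1+P(0)^2)}\le1 .\]
Suppose that $T<\tau$. Then $\phi$ stays below a constant less than $\pi/2$ on $[0,T)$. The second inequality in \eqref{rough} bounds $\Lambda$ on $[0,T)$, and Proposition \ref{cont} contradicts the maximality of $T$. So $T\ge\tau$. The bound for $\Lambda$ depends on the initial Hessian, but $\tau$ does not. With $C_2=C_*C_1$, the hypothesis says that $\tau>C_1\osc u_0$.

(b) The set $\{-\rho H\le A-\hA\le\rho H\}$ is a compact subset of $\mathcal U$. Also $du_0$ vanishes somewhere, so the Hessian bound gives $P(0)\le C$. Hence there is $m$, depending only on $(\Sigma,\sigma,\he)$ and $\rho$, such that $\Phi\le m-1$ at $t=0$ and $P(t)\le m$ for $t<\min\{T,1\}$. We may assume $C_m\ge1$. By Lemma \ref{Phi} and the maximum principle, $(x,A)$ stays in the compact set $\{\Phi\le m\}$ for $t<\min\{T,1/C_m\}$. Proposition \ref{cont} gives $T>1/C_m$. Take $\epsilon_\rho=1/(C_1C_m)$. \qed

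\section{Proof of Theorem \ref{t3}}

By Theorem \ref{t1} it suffices to prove long time existence. We may assume that $u_0$ is not constant. On the sphere,
\[E_{ijk}=\kappa(\eta_j\delta_{ik}-\eta_k\delta_{ij}),\qquad\Xi_{1p}=-2\kappa(\lambda_1-\lambda_p)\le0 .\]
For $p,q\ne1$ this gives $E_{11p}=-\kappa\eta_p$ and $E_{q1p}=\kappa\eta_1\delta_{pq}$. Thus
\begin{equation}\label{Bs}
\mathcal B=-2\kappa\sum_{p\ne1}c_p^2\Big\{\lambda_1-\lambda_p+\frac{\kappa\eta_1^2\lambda_p}{1+\lambda_1\lambda_p}\Big\}.
\end{equation}

Put $w=\kappa P^2$. At a spatial maximum of $|\eta|^2$ we have $A\eta=0$. So we may choose the diagonalizing frame with $\eta$ parallel to some $e_l$. Then \eqref{grad} gives, for almost every $t$,
\begin{equation}\label{w}
w'\le-2\kappa\sum_{p\ne l}(s_p^2+c_p^2w)\le-2\kappa(n-1)\min\{1,w\}.
\end{equation}
This decay requires no bound on the Hessian.

(a) We have $|s_i|c_i^2\le2/(3\sqrt3)<2/5$. By \eqref{trig} and \eqref{Bs}, as long as $\phi<\pi/2$,
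\[\mathcal E^+\le\frac{2\kappa^2}{\cos\phi}\sum_{p\ne1}\big(|s_p|c_p^2\eta_1^2+|s_1|c_1^2\eta_p^2\big)\le\frac{4\kappa(n-1)w}{5\cos\phi}.\]
The same bound holds for $\mathcal E^-$. Proposition \ref{ode} gives $(\sin\phi)'\le\frac85\kappa(n-1)w$. Since $w\le w(0)\le1$, inequality \eqref{w} shows that
\[\sin\phi+\tfrac45w\quad\text{is nonincreasing.}\]
Therefore $\sin\phi\le1-w(0)/5$, and $\phi$ stays below a constant less than $\pi/2$. By \eqref{rough}, $\Lambda$ is bounded on bounded time intervals. Proposition \ref{cont} gives $T=\infty$.

(b) Consider a time at which $\Lambda^2+w/2<1$. Then $\phi\le2\arctan\Lambda<\pi/2$. Replacing $\eta$ by $-\eta$ if necessary, choose a point where $\lambda_1=\Lambda$. If $\lambda_p\ge0$, the expression in braces in \eqref{Bs} is nonnegative. If $-\Lambda\le\lambda_p<0$, it is at least
\[|\lambda_p|\Big(2-\frac w{1-\Lambda^2}\Big)\ge0 .\]
So $\Lambda'\le0$ at almost all such times. Since $w$ is also nonincreasing, the inequality $\Lambda^2+w/2<1$ persists, and $\Lambda\le\Lambda(0)<1$. Proposition \ref{cont} gives $T=\infty$.

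(c) Parametrize a great circle by arc length $s$, with $|s|\le\pi/\sqrt\kappa$. The derivative $g$ of $u_0$ along it has mean zero and satisfies $g(s)\ge g(0)-\Lambda(0)|s|$. Averaging gives $g(0)\le\pi\Lambda(0)/(2\sqrt\kappa)$. Hence $w(0)\le\pi^2\Lambda(0)^2/4$, and
\[\Lambda(0)^2+\frac{w(0)}2\le\frac49\Big(1+\frac{\pi^2}8\Big)<1,\]
because $\pi^2<10$. So (b) applies. \qed

\section{Proof of Theorem \ref{t4}}

We construct a Lagrangian with one vertical tangent which the flow turns over, and then approximate it by graphs. Rotations and Legendre transforms were used in a related way to construct singular solutions of the stationary equation in dimension three \cite{nv,ms}.

\subsection{A Euclidean model}
Let $a=\delta/5$ and choose $b$ with $ab^2>n(1+a^2)^2$. For $y\in\R$ and $x'=(x_2,\dots,x_n)$ put
\[f(y,x')=\frac a2x_2^2+\frac b2yx_2^2+\frac1{12}y^4+\frac12y^2|x'|^2 .\]
Consider the smooth Lagrangian
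\[W_f=\big\{(x,p):x=(f_y,x'),\ p=(y,-D_{x'}f)\big\}\subset T^*\R^n .\]
Since $f_{yy}=y^2+|x'|^2$, the map $(y,x')\mapsto x$ is a homeomorphism of $\R^n$. It fixes the origin and is a diffeomorphism elsewhere. So $W_f$ is the graph of $dh$, where $h=x_1y-f$ is $C^1$, smooth away from $0$, and satisfies $h(0)=0$ and $dh(0)=0$. The tangent vector $(\xi,\zeta)$ of $W_f$ corresponding to $(\dot y,\xi')$ satisfies $\xi\cdot\zeta=f_{yy}\dot y^2-D^2_{x'}f[\xi']$. Therefore
\begin{equation}\label{mono}
\xi\cdot\zeta\ge-2a|\xi|^2
\end{equation}
over a small ball $B_{2r_1}$, and $h+a|x|^2$ is convex and nonnegative there.

Take a smooth convex function of two variables which is nondecreasing in each, and which equals their maximum when they differ by at least one. Apply it to $h+a|x|^2$ and $N(|x|^2-r_1^2/4)$ with $N$ large, and subtract $a|x|^2$. The result equals $h$ near $0$ and has Hessian at least $-2aI$ away from $0$. For $r_1\le|x|<2r_1$ it is a radial function $g(|x|)$ with $g',g''>0$. Continue $g$ smoothly so that $g'\ge0$, $g''\ge-2a$, and $g$ is eventually constant.

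After subtracting a constant we obtain a compactly supported function $v$. The graph $W^0$ of $dv$ is a smooth embedded Lagrangian. It agrees with $W_f$ near the origin, and all its tangent vectors satisfy \eqref{mono}.

For $0<s<1/(4a)$, let $W^s$ be the image of $W^0$ under the symplectic map $(x,p)\mapsto(x+sp,p)$. The map $x\mapsto x+sDv(x)$ is the gradient of a uniformly convex function, so it is bijective. By \eqref{mono}, the projection $W^s\to\R^n$ is an immersion. Hence $W^s$ is the graph of $dv^s$ for a smooth function $v^s$ supported in a fixed ball. We have $\max|Dv^s|=\max|Dv|$. An eigenvalue $\lambda$ of $D^2v$ becomes $\lambda/(1+s\lambda)$, so $D^2v^s\ge-4aI$.

\subsection{Transplanting the model}
Take normal coordinates $z$ at a point of $\Sigma$. For small $r>0$ put $u^s(z)=r^2v^s(z/r)$, extended by zero. If $r$ is small enough, then for all $s$
\[|du^s|\le\delta,\qquad\nabla^2u^s\ge-5a\sigma=-\delta\sigma .\]
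Let $M^s\subset T^*\Sigma$ be the graph of $du^s$. In the induced coordinates it is $rW^s$. For fixed $r$, as $s\to0$ it converges smoothly to the closed embedded Lagrangian $M^0$ given by $rW^0$. Let $o\in M^0$ be the origin.

The generalized mean curvature vector differs from the usual one by terms that depend only on the position and the tangent plane \cite[\S4]{sw2}. For normal graphs over $M^0$ the flow is thus a strictly parabolic quasilinear system. By the standard short time theory, for small $s\ge0$ the flows $M^s_t$ exist on a common time interval, are unique, and depend continuously on $s$ in $C^\infty$. We parametrize them by $M^0$.

Near $o$, let $\mathcal J^s$ be the signed Jacobian of the projection $M^s_t\to\Sigma$, with the orientation given by $(y,x')$. Then $\mathcal J^s(o,0)>0$ for $s>0$. The function $\mathcal J^0(\cdot,0)$ is nonnegative and vanishes at $o$. Its differential therefore vanishes at $o$, and $\partial_t\mathcal J^0(o,0)$ is unchanged by tangential reparametrization.

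\begin{lem}
If $r$ is sufficiently small, then $\partial_t\mathcal J^0(o,0)<0$.
\end{lem}

\begin{proof}
Dilate the base and fiber coordinates by $1/r$, and time by $1/r^2$. This shows that $r^2\partial_t\mathcal J^0(o,0)$ is the corresponding derivative for the fixed Lagrangian $W^0$ and the base metric $\sigma_{ij}(rx)$. That derivative depends continuously on a finite jet of the metric at $0$. It therefore suffices to show that it is negative for the Euclidean metric.

The unitary map $(x_1,p_1)\mapsto(p_1,-x_1)$ takes $W_f$ to the graph of $-df$. Since $\theta$ is odd, to first order in $t$ the flow near the origin is $W_{f+t\theta(D^2f)}$. The Jacobian of the projection of $W_f$ is $f_{yy}/\sqrt{\det(I+(D^2f)^2)}$. Since $f_{yy}(0)=0$, its time derivative at the origin is a positive multiple of $\partial_y^2\theta(D^2f)(0)$. On the $y$-axis,
\[D^2f=\diag(y^2,\ a+by+y^2,\ y^2,\dots,y^2).\]
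By the choice of $b$,
\[\partial_y^2\theta(D^2f)(0)=2(n-1)+\frac2{1+a^2}-\frac{2ab^2}{(1+a^2)^2}<0 .\qedhere\]
\end{proof}

Fix such an $r$, and choose a small $t_1\in(0,\delta)$ with $\mathcal J^0(o,t_1)<0$. For small $s>0$ we then have
\[\mathcal J^s(o,t_1)<0<\mathcal J^s(o,0).\]
So $M^s_t$ has a vertical tangent vector at some time $t<t_1$. If \eqref{eq} with $u_0=u^s$ had a smooth solution on $[0,\delta]$, then by uniqueness $M^s_t$ would be the graph of the smooth form $du(\cdot,t)$. Such a graph has no vertical tangent vector. This proves Theorem \ref{t4}. \qed

\end{document}
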